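\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumptions}{Assumptions}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Harnack's inequality and a sharp interface criterion for degenerate parabolic equations with saturation mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entropy solutions of $u_t=\dv(u\,\psi(\nabla u/u))$, where $\psi$ is the gradient of an even convex potential $\Phi$ with linear growth. In any dimension, and without isotropy or decay conditions on $\psi$, we prove that: 1) a Harnack inequality holds inside the cones of propagation, 2) the solution is bounded above and below by averages of its initial datum, so that the support of every solution spreads at exactly the maximal speed. When that speed is the same in all directions we also show that: 3) a regular convex front with normal $\nu$ keeps its jump if the cost $\Phi^*(\nu)$ is finite, and loses it instantly otherwise. In the first case we find the exact exponential decay rate of the jump. For the models of Wilson and Levermore--Pomraning the solution is continuous at the front, but not H\"older continuous.
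\end{abstract}

\section{Introduction}

This paper deals with non-negative solutions of the flux-saturated equations
\begin{equation}
\label{eq}
u_t=\dv\left(u\,\psi(\nabla u/u)\right),\qquad \psi=\nabla\Phi,
\end{equation}
where $\Phi$ is convex and grows linearly. The characteristic speed and length have been set to one by rescaling. The best known member of the class is the relativistic heat equation \cite{Rosenau,Brenier}
\begin{equation}
\label{rhe}
u_t=\dv\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right).
\end{equation}
Others come from radiative transfer, like Wilson's model (see \cite{Mihalas})
\begin{equation}
\label{wilson}
u_t=\dv\left(\frac{u\nabla u}{u+|\nabla u|}\right).
\end{equation}
Since $\psi$ is bounded, mass moves with bounded speed. We ask how much of it reaches a given point, and whether it arrives there with a jump.

The theory of entropy solutions for such equations is due to Andreu, Caselles and Maz\'on \cite{ACM1,ACM2}. Together with Moll, they showed in \cite{ACMM} that for \eqref{rhe} the support spreads at unit speed and discontinuous fronts persist, provided that the datum is suitably bounded away from zero. Calvo \cite[Theorem 2]{Calvo} extended these results to \eqref{eq}, and showed that the class derives formally from optimal transport with the cost $k=\Phi^*$. His description of the support needs a datum which is locally bounded away from zero. If $d>1$ it also needs $\psi(p)=p\,g(|p|)$ with $r^2g'(r)\to-1$. His result on fronts is one-dimensional and needs $\psi'(r)=O(r^{-2-\epsilon})$, which leaves \eqref{wilson} undecided.

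Calvo, Marigonda and Orlandi \cite{CMO} later allowed the maximal speed to depend on the direction. They bound the support from outside when it is initially convex or of class $C^2$. They prove equality when, in addition, $\Phi$ is a function of a quadratic form obeying a decay condition and the datum is non-degenerate. Related work covers smoothing effects in dimension one \cite{CCM,CCCSS} and waiting times for porous media variants \cite{Giacomelli,GMP}.

We remove the restrictions on the flux and on the datum from the description of the support, and we replace the sufficient condition for fronts by a necessary and sufficient one. More precisely:
\begin{enumerate}
\item Entropy solutions of \eqref{eq} satisfy a Harnack inequality with hyperbolic scaling, in any cone narrower than the cone of propagation.
\item The value $u(t,x)$ lies between multiples of the averages of $u_0$ over two balls centered at $x$, with radii $(1\pm\epsilon)t$. This determines the support for every datum and every anisotropy.
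\item In any dimension, a regular convex front with normal $\nu$ remains discontinuous if and only if $k(\nu)<\infty$. The jump then decays at an explicit exponential rate. Concave fronts obey the same criterion when $\Phi$ is radial.
\end{enumerate}
To our knowledge the first two statements and the decay rate are new even for \eqref{rhe}.

Our main tool is a dual form of the entropy inequalities, obtained by inserting Fenchel's inequality for $\Phi$ and $k$ in them. It lets us compare a solution with explicit profiles built from $k$, by estimating high moments of their ratio as in the relative entropy method. The proof of Harnack's inequality combines this with classical ideas: Moser's iteration \cite{Moser}, used for homogeneous nonlinear equations by Trudinger \cite{Trudinger}, the local clustering argument of DiBenedetto, Gianazza and Vespri \cite{DGV}, and the choice of a good scale as in Krylov and Safonov \cite{KS}. The second statement is a counterpart of Aronson's bounds \cite{Aronson}. Integral conditions akin to $k(\nu)<\infty$ occur for other problems with linear growth in \cite{BdP,BBM}. Hamilton--Jacobi equations were related to limited diffusion in \cite{SM}.

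The paper is organized as follows. Section \ref{sec:main} contains the assumptions, the main results (Theorems \ref{T1} and \ref{T2}) and some examples. Section \ref{sec:ent} recalls what we need about entropy solutions and derives the dual inequality. The comparison results are in Section \ref{sec:comp}. Theorem \ref{T1} is proved in Section \ref{sec:har} and Theorem \ref{T2} in Section \ref{sec:front}.

We close with some notation. The dimension is $d\ge1$. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $\oplus$ for the Minkowski sum, $\supp$ for the essential support, and $f^*(v)=\sup_p\{p\cdot v-f(p)\}$. The open ball $B(x,R)$ is taken with respect to the norm $\|\cdot\|$ introduced below. Cylinders are $Q_\rho(t_0,x_0)=(t_0-\rho,t_0]\times B(x_0,\rho)$, always with $t_0\ge\rho$. The positive constants $c,C$ may change from line to line.

\section{Structure assumptions and main results}
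\label{sec:main}

\begin{Assumptions}
\label{as}
The potential $\Phi\in C^1(\R^d)$ is convex and even, $\Phi(0)=0$, and
\[
\Phi_\infty(p):=\lim_{\lambda\to\infty}\Phi(\lambda p)/\lambda\in(0,\infty)\qquad\text{for every }p\ne0.
\]
\end{Assumptions}

Then $\Phi_\infty$ is a norm. Let $\|\cdot\|$ be its dual norm, and set
\[
k:=\Phi^*,\qquad H(p):=p\cdot\psi(p).
\]
We use the following facts of convex analysis \cite{Rock}. The cost $k$ is even, convex and lower semicontinuous, with $k\ge k(0)=0$. It is locally Lipschitz on $\{\|v\|<1\}$ and infinite on $\{\|v\|>1\}$. Moreover $p\in\partial k(v)$ if and only if $v=\psi(p)$, and $H(p)=\Phi(p)+k(\psi(p))$. In particular $\|\psi\|\le1$ and $0\le H^*\le k$.

Assumptions \ref{as} cover the class \eqref{eq} as considered in \cite{Calvo}, for which $\|\cdot\|=|\cdot|$, and the anisotropic class in \cite{CMO}. Existence and uniqueness for those classes are discussed in these two papers on the basis of \cite{ACM1,ACM2}. Our results are a priori statements about any entropy solution.

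\begin{Theorem}
\label{T1}
Let Assumptions \ref{as} hold and let $u$ be an entropy solution of \eqref{eq} with datum $0\le u_0\in L^1(\R^d)\cap L^\infty(\R^d)$. Given $\epsilon\in(0,1)$ and $T>0$, there is a constant $C=C(\Phi,\epsilon,T)$ such that the following hold.
\begin{enumerate}
\item (\emph{Harnack's inequality}) If $0<h\le T$, $t\ge\epsilon h$, $x_0\in\R^d$, and $R_1,R_2>0$ satisfy $R_1+R_2\le(1-\epsilon)h$, then
\[
\esssup_{B(x_0,R_1)}u(t)\le C\essinf_{B(x_0,R_2)}u(t+h).
\]
\item (\emph{two-sided bounds}) For every $0<t\le T$ and a.e.\ $x\in\R^d$,
\begin{equation}
\label{two}
\frac{1}{Ct^d}\int_{B(x,(1-\epsilon)t)}u_0\,dy\ \le\ u(t,x)\ \le\ \frac{C}{t^d}\int_{B(x,(1+\epsilon)t)}u_0\,dy .
\end{equation}
\item (\emph{evolution of the support and strict positivity}) For every $t>0$,
\[
\supp u(t)=\supp u_0\oplus\overline{B(0,t)},
\]
and $u(t)$ is locally bounded away from zero in $\supp u_0\oplus B(0,t)$.
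\end{enumerate}
\end{Theorem}

The constant does not depend on $u_0$. The last point applies, for instance, to the indicator function of a nowhere dense compact set of positive measure, below which no continuous non-trivial sub-solution can be placed.

We turn to the interface, and assume now that $\|\cdot\|=|\cdot|$, as in \cite{Calvo}. The potential need not be radial. For a unit vector $\nu$ we have (see Lemma \ref{kappa})
\begin{equation}
\label{crit}
k(\nu)=\int_0^\infty\big(1-\psi(\lambda\nu)\cdot\nu\big)\,d\lambda\in(0,\infty].
\end{equation}
Fix $x_0\in\supp u_0$ and consider the following interior and exterior conditions.
\begin{itemize}
\item[(I)] There are $\alpha,r>0$ such that $u_0\ge\alpha$ a.e.\ in $B(x_0-r\nu,r)$.
\item[(E)] Either $\supp u_0\subset\{(x-x_0)\cdot\nu\le0\}$, in which case we set $R=\infty$, or $\Phi$ is radial and $\supp u_0\cap B(x_0+R\nu,R)=\emptyset$ for some $R>0$.
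\end{itemize}
Under (E), the point $x_t:=x_0+t\nu$ lies on $\partial\supp u(t)$ for $0<t<R$. To measure the jump there, let $\mathcal C_a=\{x:(x_t-x)\cdot\nu>a|x-x_t|\}$ for $0<a<1$, and set
\[
J^-(t):=\inf_{0<a<1}\ \lim_{h\to0}\ \essinf_{\mathcal C_a\cap B(x_t,h)}u(t),\qquad
J^+(t):=\lim_{h\to0}\ \esssup_{B(x_t,h)}u(t).
\]
Whenever $u(t)$ has an inner trace at $x_t$, it lies between $J^-(t)$ and $J^+(t)$.

\begin{Theorem}
\label{T2}
Let Assumptions \ref{as} hold with $\|\cdot\|=|\cdot|$. Let $u$ be an entropy solution of \eqref{eq} with compactly supported datum $0\le u_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item (\emph{persistence and decay of the jump}) If $k(\nu)<\infty$ and {\rm(I)} holds, then
\[
J^-(t)\ge\alpha\left(\frac{r}{r+t}\right)^de^{-(r+t)k(\nu)}>0\qquad\text{for every }t>0,
\]
and
\[
\lim_{t\to\infty}\frac{\log J^\pm(t)}{t}=-H^*(\nu).
\]
\item (\emph{instantaneous loss of the jump}) If $k(\nu)=\infty$ and {\rm(E)} holds, then $J^+(t)=0$ for every $0<t<R$.
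\item (\emph{profile in the borderline case}) Let {\rm(I)} and {\rm(E)} hold, and let $\Phi$ be radial with
\begin{equation}
\label{border}
1-|\psi(p)|=|p|^{-1}+O(|p|^{-2})\qquad\text{as }|p|\to\infty .
\end{equation}
Given $0<t<R$ and $0<a<1$, there are $c,C>0$ such that, for a.e.\ $x\in\mathcal C_a$ close to $x_t$,
\[
c\,e^{-2\sqrt{d\,t\log(1/|x-x_t|)}}\le u(t,x)\le C\,e^{-\sqrt{t\log(1/|x-x_t|)}} .
\]
\end{enumerate}
\end{Theorem}

Thus, under (I) and (E), the front is discontinuous at a time $0<t<R$ if and only if the integral \eqref{crit} converges. In that case the upper bound in \eqref{two} fails for $\epsilon=0$, since $u_0$ vanishes in $B(x_t,t)$. We do not claim that the constants in the exponents of the third point are optimal. Neither do we treat the more general fluxes $\varphi(u)\psi(\nabla u/u)$ of \cite{Calvo}, for which waiting times occur.

\subsection{Examples}

\begin{enumerate}
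\item For \eqref{rhe} we have $k(\nu)=1$. The function $\lambda-\lambda^2/\sqrt{1+\lambda^2}$ is largest at $\lambda^2=(\sqrt5-1)/2$. Hence the jump decays at the exponential rate
\[
H^*(\nu)=\left(\frac{\sqrt5-1}{2}\right)^{5/2}\approx0.3003 .
\]
\item Wilson's model \eqref{wilson} satisfies \eqref{border}. So does the Levermore--Pomraning model \cite{LP}, where $|\psi(p)|=\coth|p|-1/|p|$. Their fronts become continuous at once, with no H\"older modulus of continuity.
\item For Larsen's family $\psi(p)=p(1+|p|^m)^{-1/m}$, $m\ge1$, the jump persists exactly when $m>1$.
\item Let $\Phi$ be radial with $1-|\psi(p)|\sim|p|^{-1}(\log|p|)^{-\beta}$. The jump persists exactly when $\beta>1$. The criterion in \cite{Calvo} covers none of these fluxes.
\end{enumerate}

\section{Entropy solutions and a dual form of the entropy inequalities}
\label{sec:ent}

\subsection{A summary about entropy solutions}

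The full definition can be found in \cite{ACM2} or \cite[Definition 1]{Calvo}. We list the properties that will be used. An entropy solution is a non-negative function $u\in C([0,\infty);L^1(\R^d))$ with $u(0)=u_0$. For $0<a<a'$ let $T_{a,a'}(z)=\max\{a,\min\{z,a'\}\}$. Then $T_{a,a'}(u(t))-a\in BV(\R^d)$ for a.e.\ $t$, with a norm which is locally integrable in time. The absolutely continuous parts of the derivatives of these truncations define $\nabla u$ on $\{u>0\}$, and $\nabla u=0$ a.e.\ on each positive level set. We put
\[
w:=\psi(\nabla u/u)\ \text{ on }\{u>0\},\qquad w:=0\ \text{ on }\{u=0\}.
\]
Then $\|w\|\le1$, and $u_t=\dv(uw)$ in the sense of distributions.

The entropy inequalities involve two non-negative truncations. Take $T_{a,a'}-a$ as the first one, and as the second a truncation which equals one on $[a,\infty)$. We may discard the non-negative measure containing the derivative of the second truncation. With
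\begin{equation}
\label{elem}
\eta(z)=\int_0^z(T_{a,a'}(\sigma)-a)\,d\sigma,\qquad \Theta(z)=z\eta'(z)-\eta(z)=\frac{T_{a,a'}(z)^2-a^2}{2},
\end{equation}
what remains is
\begin{equation}
\label{ent}
\int_0^\infty\!\!\int\phi\,d\mu_t\,dt\le\iint\big\{\eta(u)\phi_t-u\eta'(u)\,w\cdot\nabla\phi\big\}\,dx\,dt
\end{equation}
for all $0\le\phi\in C_c^\infty((0,\infty)\times\R^d)$, where
\[
\mu_t=\chi_{\{a<u<a'\}}\,u\,w\cdot\nabla u\,dx+\Phi_\infty\big(D^s\Theta(u(t))\big).
\]
The form of the singular part follows from the chain rule in $BV$ \cite{AFP}, because the recession function of $\xi\mapsto z\psi(\xi/z)\cdot\xi$ is $z\Phi_\infty(\xi)$.

We may assume that $M:=\|u_0\|_\infty>0$. Since $\mu_t\ge0$, taking $a=M$ and letting $\phi$ tend to the indicator function of a time strip gives $u\le M$. By continuity in $L^1$, a constant bound which holds a.e.\ in a cylinder holds a.e.\ on each of its time slices.

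\subsection{The dual inequality}

\begin{Proposition}
\label{dual}
Let $\eta\in C^2([0,M])$ be convex and let $\Theta(z)=z\eta'(z)-\eta(z)$. Let $0\le t_1<t_2$, and let $\phi\ge0$ be Lipschitz with compact support in $[t_1,t_2]\times\R^d$. Let $\bb(t,x)$ be a measurable vector field such that $k(\bb)$ and $\dv\bb$ are bounded near $\supp\phi$. Then
\begin{equation}
\label{D}
\left[\int\eta(u)\phi\,dx\right]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\mathcal I\,dx\,dt,
\end{equation}
where
\[
\mathcal I:=\eta(u)\phi_t-u\eta'(u)\,w\cdot\nabla\phi+\Theta(u)\dv(\phi\bb)-u^2\eta''(u)\big(k(w)-k(\bb)\big)\phi .
\]
\end{Proposition}

\begin{proof}
Start with $\eta$ as in \eqref{elem}, so that $\eta''=\chi_{(a,a']}$, with $\phi$ as in \eqref{ent}, and with $\bb$ smooth in $x$. Writing $p=\nabla u/u$, Fenchel's inequality gives
\[
w\cdot p=k(w)+\Phi(p)\ge k(w)-k(\bb)+\bb\cdot p .
\]
Note that $\nabla\Theta(u)=u^2\eta''(u)p$, and that $p=0$ a.e.\ on $\{u=a'\}$. Also $\Phi_\infty(\xi)\ge\bb\cdot\xi$, since $\|\bb\|\le1$. Therefore
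\[
\mu_t\ge u^2\eta''(u)\big(k(w)-k(\bb)\big)\,dx+\bb\cdot D\Theta(u(t)).
\]
We insert this in \eqref{ent} and integrate by parts to get $\iint\mathcal I\ge0$. For a general $\bb$ we mollify in $x$. Jensen's inequality gives $k(\bb*\varrho)\le k(\bb)*\varrho$, so we can pass to the limit.

The expression $\mathcal I$ is linear in $\eta$, and $\iint\mathcal I=0$ for affine $\eta$ by the equation. Hence $\iint\mathcal I\ge0$ whenever $\eta''$ is a non-negative combination of functions $\chi_{(a,a']}$. Such combinations approximate any continuous $\eta''\ge0$ boundedly and pointwise on $(0,M]$. The term with $k(w)$ is handled by Fatou's lemma and the others by dominated convergence. The same two theorems allow Lipschitz test functions. Finally, \eqref{D} follows by cutting off in time, since $u\in C([0,\infty);L^1)$.
\end{proof}

From now on we only use \eqref{D}. This family of inequalities is preserved if we multiply $u$ by a positive constant or restart it at a later time. A first consequence is that mass travels at most at unit speed.

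\begin{Lemma}
\label{mass}
For all $t,t'\ge0$, $x_0\in\R^d$ and $\rho>0$,
\[
\int_{B(x_0,\rho)}u(t)\,dx\le\int_{B(x_0,\rho+|t-t'|)}u(t')\,dx .
\]
In particular $\supp u(t)\subset\supp u_0\oplus\overline{B(0,t)}$.
\end{Lemma}

\begin{proof}
Use \eqref{D} with $\eta(z)=\pm z$ and $\bb=0$. Take $\phi(\tau,x)=\chi(\|x-x_0\|\pm\tau)$, with $\chi$ non-increasing and vanishing for large arguments. Then $|w\cdot\nabla\phi|\le|\chi'|=|\phi_\tau|$. So $\int u\phi\,dx$ is non-increasing for the shrinking test function and non-decreasing for the expanding one. Let $\chi$ tend to a step function.
\end{proof}

\section{Comparison with profiles built from the cost function}
\label{sec:comp}

For positive smooth solutions, $V=\log u$ satisfies $V_t=\dv\bb+\bb\cdot\nabla V$ with $\bb=\psi(\nabla V)$. If $V$ is a dilation of $-k$, then $\bb$ is affine in $x$, whatever $\psi$ is. This suggests the profiles below.

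\subsection{Lower bounds}

\begin{Proposition}
\label{lower}
Assume that $u_0\ge\alpha>0$ a.e.\ in $B(y,r)$. Let $t>0$, $\|\nu\|\le1$, $r\le\rho\le r+t$ and $\ell:=r+t-\rho$. If $\ell>0$, assume that $H^*(\nu)<\infty$. Then, for a.e.\ $x\in B(y+\ell\nu,\rho)$,
\begin{equation}
\label{low}
u(t,x)\ge\alpha\left(\frac r\rho\right)^d\exp\left\{-\rho\,k\left(\frac{x-y-\ell\nu}{\rho}\right)-\ell\left(H^*(\nu)+\frac d\rho\right)\right\}.
\end{equation}
The last term in the exponent is absent when $\ell=0$.
\end{Proposition}

\begin{proof}
Let $y=0$ and denote the running time by $\tau\in[0,t]$. For $q\ge1$ and $\delta>0$ take $\eta(z)=(z+\delta)^{-q}$. With $\theta:=u/(u+\delta)\in[0,1)$ we have
\begin{equation}
\label{Ineg}
\frac{\mathcal I}{\eta(u)}=\phi_\tau+q\theta\,w\cdot\nabla\phi-(1+q\theta)\dv(\phi\bb)-q(q+1)\theta^2\big(k(w)-k(\bb)\big)\phi .
\end{equation}

\emph{Step 1: negative moments are finite inside the cone.} Let $0<r_1<r$ and $0<c_1<1$. Choose $\beta\in(c_1,1)$ with $q(1-\beta)\le\beta-c_1$. Let $\chi$ be Lipschitz and non-increasing, with $\chi=1$ on $(-\infty,r_1]$ and $\chi=0$ on $[r,\infty)$. Set
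\[
\phi=\chi(\|x\|-c_1\tau),\qquad \bb=-\frac{\beta x}{\max\{\|x\|,r_1\}} .
\]
Then $k(\bb)$ and $\dv\bb$ are bounded. Moreover $\phi_\tau=c_1|\chi'|$, $w\cdot\nabla\phi\le|\chi'|$ and $\bb\cdot\nabla\phi=\beta|\chi'|$. As $k(w)\ge0$, \eqref{Ineg} gives
\[
\mathcal I\le\eta(u)|\chi'|\big(c_1-\beta+q\theta(1-\beta)\big)+C\eta(u)\phi\le C\eta(u)\phi,
\]
with $C$ independent of $\delta$. We apply Gronwall's lemma and let $\delta\to0$ to obtain
\begin{equation}
\label{negmom}
\sup_{0\le\tau\le t}\int_{B(0,r_1+c_1\tau)}u(\tau)^{-q}\,dx<\infty .
\end{equation}

\emph{Step 2: the profile.} Fix $r'\in(0,r)$ and let $\rho'=\rho-r+r'$. Define
\[
R(\tau)=\min\{r'+\tau,\rho'\},\qquad X(\tau)=(r'+\tau-R(\tau))\nu,\qquad \zeta=\frac{x-X(\tau)}{R(\tau)} .
\]
The region $\Omega:=\{0\le\tau\le t,\ \|\zeta\|<1\}$ lies in $\{\|x\|<r'+\tau\}$. Choosing $r_1>r'$ and $c_1$ close to one in \eqref{negmom}, we see that $u^{-q}$ is integrable on $\Omega$ and on each of its time slices. On $\Omega$ put
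\[
V=-R\,k(\zeta)-(r'+\tau-R)H^*(\nu)-\int_0^\tau\frac{d}{R(\sigma)}\,d\sigma\le0,\qquad \bb=-\zeta .
\]
Almost everywhere, $\nabla V=-\nabla k(\zeta)\in\partial k(\bb)$ and $\dv\bb=-d/R$. With $p=\nabla k(\zeta)$, so that $\psi(p)=\zeta$, we compute
\begin{equation}
\label{sub}
V_\tau-\bb\cdot\nabla V-\dv\bb=-R'k(\zeta)+(1-R')\big(p\cdot\nu-H(p)-H^*(\nu)\big)\le0 .
\end{equation}
If $\ell=0$, then $R'=1$ and the terms with $H^*(\nu)$ are omitted.

\emph{Step 3: comparison.} For $j\ge3$ let $\chi_j$ be the function of $\|\zeta\|$ which equals $1$ for $\|\zeta\|\le1-2/j$, equals $0$ for $\|\zeta\|\ge1-1/j$, and is affine in between. Take $\phi=e^{(q+1)V}\chi_j$, which is Lipschitz. We use $k(w)-k(\bb)\ge(w-\bb)\cdot\nabla V$ in \eqref{Ineg} and get
\begin{align*}
\mathcal I\le{}&\eta(u)\phi\,\big\{(q+1)(V_\tau-\bb\cdot\nabla V)-(1+q\theta)\dv\bb\\
&\qquad\qquad+q(q+1)\theta(1-\theta)(w-\bb)\cdot\nabla V\big\}\\
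&+\eta(u)e^{(q+1)V}\big\{\partial_\tau\chi_j+q\theta\,w\cdot\nabla\chi_j-(1+q\theta)\bb\cdot\nabla\chi_j\big\}.
\end{align*}
For fixed $j$ both braces are bounded on $\supp\phi$, and $\eta(u)\le u^{-q}$. So we may let $\delta\to0$, and then $\theta\to1$ a.e. The limit of the first brace is non-positive by \eqref{sub}.

The second brace vanishes outside the layer $\Omega_j:=\Omega\cap\{\|\zeta\|>1-2/j\}$. Wherever it does not vanish, $\|X'\|+R'\le1$ yields
\[
\partial_\tau\chi_j\le\frac jR,\qquad w\cdot\nabla\chi_j\le\frac jR,\qquad \bb\cdot\nabla\chi_j=\frac{j\|\zeta\|}{R}.
\]
Its limit is thus at most $(q+1)j(1-\|\zeta\|)/R\le2(q+1)/r'$. Since $V\le0$, \eqref{D} gives
\[
\int u(t)^{-q}e^{(q+1)V(t)}\chi_j\,dx\le\alpha^{-q}|B(0,r')|+\frac{2(q+1)}{r'}\iint_{\Omega_j}u^{-q}\,dx\,d\tau .
\]
The last integral tends to zero as $j\to\infty$. Hence
\[
\int_{B(\ell\nu,\rho')}\left(\frac{\alpha e^{V(t)}}{u(t)}\right)^qe^{V(t)}\,dx\le|B(0,r')|\qquad\text{for every }q\ge1 .
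\]
Letting $q\to\infty$ shows that $u(t)\ge\alpha e^{V(t)}$ a.e.\ in $B(\ell\nu,\rho')$. We conclude by letting $r'\to r$.
\end{proof}

\subsection{Upper bounds}

\begin{Proposition}
\label{upper}
Let $u_0$ have compact support and let $V$ be locally Lipschitz on $[0,t]\times\R^d$, with $u_0\le Me^{V(0)}$. Let $\bb$ be such that $k(\bb)$ and $\dv\bb$ are bounded near the support of $u$ in $[0,t]\times\R^d$. Assume that at a.e.\ point of $\{u>0\}$ we have $\bb=\psi(\nabla V)$ and
\begin{equation}
\label{super}
\text{either}\quad V_\tau\ge\dv\bb+\bb\cdot\nabla V\quad\text{or}\quad V\ge0 .
\end{equation}
Then $u(t)\le Me^{V(t)}$ a.e.
\end{Proposition}

\begin{proof}
Let $M=1$. By Lemma \ref{mass}, $u$ has compact support in $[0,t]\times\R^d$ and constant mass. Take $\eta(z)=z^q$ with $q\ge2$, and $\phi=e^{(1-q)V}$, cut off outside a small neighborhood of that support. Then $\mathcal I=0$ where $u=0$. Elsewhere
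\begin{align*}
\frac{\mathcal I}{u^q\phi}&=(q-1)(\dv\bb+\bb\cdot\nabla V-V_\tau)+q(q-1)\big((w-\bb)\cdot\nabla V-k(w)+k(\bb)\big)\\
&\le(q-1)(\dv\bb+\bb\cdot\nabla V-V_\tau),
\end{align*}
because $\nabla V\in\partial k(\bb)$. In the first case of \eqref{super} we get $\mathcal I\le0$. In the second, $u^q\phi\le u$, so $\mathcal I\le Cqu$ with $C$ independent of $q$. Therefore
\[
\int\big(u(t)e^{-V(t)}\big)^{q-1}u(t)\,dx\le(1+Cqt)\|u_0\|_1 .
\]
The result follows as $q\to\infty$.
\end{proof}

\section{Harnack's inequality and propagation of the support}
\label{sec:har}

In Lemmas \ref{energy}--\ref{seed} the constants depend only on $\Phi$ and $d$. We drop the center from the notation of concentric balls and cylinders.

\subsection{Local upper bounds}

\begin{Lemma}
\label{energy}
Let $q\ge2$ and let $\eta\in C^2([0,M])$ be convex, with
\begin{equation}
\label{class}
0\le\eta\le|\Theta|,\qquad z|\eta'|\le q\eta,\qquad z^2\eta''\le q^2\eta .
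\end{equation}
If $\phi$ is as in Proposition \ref{dual} and $\phi(t_1)=0$, then
\[
\sup_{t_1\le t\le t_2}\int\eta(u)\phi\,dx+\int_{t_1}^{t_2}\big|D(\Theta(u)\phi)\big|(\R^d)\,dt\le Cq^2\iint\eta(u)\big(|\phi_t|+|\nabla\phi|+\phi\big).
\]
\end{Lemma}

\begin{proof}
Choose $c_0>0$ such that $k(v)\le1$ for $|v|\le c_0$. Apply \eqref{D} on $[t_1,t]$ to a smooth field with $|\bb|\le c_0$. Since $k(w)\ge0$ and $|\Theta|\le(q+1)\eta$, the quantity
\[
\int\eta(u(t))\phi(t)\,dx-\int_{t_1}^t\!\int\Theta(u)\phi\dv\bb\,dx\,d\tau
\]
is bounded by the right hand side of the claim. Take the supremum over $\bb$.
\end{proof}

\begin{Lemma}
\label{moser}
Let $f(z)=z$, or let $f(z)=1+\log\left(1+\frac{\lambda}{z+\delta}\right)$ with $\lambda,\delta>0$. If $\rho\le1$, then
\[
\esssup_{Q_{\rho/2}}f(u)\le C\rho^{-d-1}\iint_{Q_\rho}f(u)\,dx\,dt,
\]
with $C$ independent of $\lambda$ and $\delta$.
\end{Lemma}

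\begin{proof}
We first check that $\eta=f^q$ satisfies \eqref{class} for all $q\ge2$. This is clear for $f(z)=z$. In the other case $f\ge1$, $-1\le zf'\le0$ and $0\le z^2f''\le1$. These give the last two conditions, while $|\Theta|=\eta+z|\eta'|\ge\eta$.

Let $\gamma=1+1/d$ and $\rho/2\le\rho_1<\rho_2\le\rho$. Take a cut-off $0\le\phi\le1$ which equals one on $Q_{\rho_1}$ and vanishes at the bottom and on the side of $Q_{\rho_2}$. Its derivatives are bounded by $C/(\rho_2-\rho_1)$, and so is $\phi$, because $\rho\le1$. By the inequalities of H\"older and Sobolev and by $\eta\le|\Theta|$,
\[
\int(\eta(u)\phi)^\gamma\,dx\le C\left(\int\eta(u)\phi\,dx\right)^{1/d}\big|D(\Theta(u)\phi)\big|(\R^d).
\]
Integrating in time and using Lemma \ref{energy}, we find that $F=f(u)$ satisfies
\[
\|F\|_{L^{\gamma q}(Q_{\rho_1})}\le\left(\frac{Cq^2}{\rho_2-\rho_1}\right)^{1/q}\|F\|_{L^q(Q_{\rho_2})} .
\]
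Iterate this with $q_j=2\gamma^j$ along radii decreasing geometrically from $\rho_2$ to $\rho_1$. As $\sum_{j\ge0}1/q_j=(d+1)/2$, we get
\[
\|F\|_{L^\infty(Q_{\rho_1})}\le\frac{C\|F\|_{L^2(Q_{\rho_2})}}{(\rho_2-\rho_1)^{(d+1)/2}}\le\frac12\|F\|_{L^\infty(Q_{\rho_2})}+\frac{C\|F\|_{L^1(Q_\rho)}}{(\rho_2-\rho_1)^{d+1}} .
\]
Since $F$ is bounded, the first term on the right is absorbed by the usual iteration \cite[Lemma 6.1]{Giusti}.
\end{proof}

\subsection{Local lower bounds}

The next result turns a large supremum into a pointwise lower bound on a small ball.

\begin{Lemma}
\label{seed}
There are $\sigma_0,c\in(0,1)$ with the following property. Let $\rho\le1$ and $m>0$. Assume that
\[
\esssup_{Q_{\rho/4}(t_0,x_0)}u\ge m,\qquad \esssup_{Q_\rho(t_0,x_0)}u\le2^dm .
\]
Then there are $\tau\in(t_0-\rho,t_0+\rho)$ and $y\in B(x_0,\rho)$ such that $u(\tau)\ge cm$ a.e.\ in $B(y,\sigma_0\rho)$.
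\end{Lemma}

\begin{proof}
We may take $m=1$.

\emph{Step 1: a good time.} Lemma \ref{moser} on $Q_{\rho/2}$ and the Cauchy--Schwarz inequality give $\iint_{Q_{\rho/2}}u^2\ge c\rho^{d+1}$. As $u\le2^d$ there, the times $t\in(t_0-\rho/2,t_0)$ at which $\int_{B_{\rho/2}}u(t)^2\ge c\rho^d$ fill a set of measure at least $c\rho$. On the other hand, Lemma \ref{energy} with $\eta=\Theta=z^2$ gives
\[
\int_{t_0-\rho/2}^{t_0}|D(u(t)^2)|(B_{3\rho/4})\,dt\le C\rho^d .
\]
So there is $t_1\in(t_0-\rho/2,t_0)$ such that $g:=u(t_1)^2$ satisfies
\[
\int_{B_{\rho/2}}g\,dx\ge c_1\rho^d,\qquad |Dg|(B_{3\rho/4})\le C\rho^{d-1} .
\]

\emph{Step 2: a good cube.} Let $\sigma>0$ be small. Consider the cubes $K$ of a grid of side $\sigma\rho$ which meet $B_{\rho/2}$. They lie in $B_{3\rho/4}$. Writing $g_K$ for the mean of $g$ on $K$, Poincar\'e's inequality gives
\[
\sum_K\int_K|g-g_K|\,dx\le C\sigma\rho^d .
\]
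Define $\lambda$ by $4\lambda^2=c_1\rho^d/(2|B_\rho|)$. It depends only on $\Phi$ and $d$. The cubes with $g_K<4\lambda^2$ contribute at most $c_1\rho^d/2$ to the integral of $g$, so the remaining ones contribute at least $c_1\rho^d/2$. One of the latter therefore satisfies $\int_K|g-g_K|\le C\sigma g_K|K|$. In that cube $g<\lambda^2$ implies $|g-g_K|\ge3g_K/4$. The cube contains a ball $B(y,2r)$ with $r=c\sigma\rho\le\rho/4$, and we obtain
\begin{equation}
\label{cluster}
|\{u(t_1)<\lambda\}\cap B(y,2r)|\le C\sigma r^d,
\end{equation}
with $C$ independent of $\sigma$.

\emph{Step 3: a pointwise bound.} Let $N\ge1$, and take the logarithmic function $f$ of Lemma \ref{moser} with $\delta=\lambda e^{-N}$. Then $f\le2$ on $[\lambda,\infty)$ and $f\le2+N$ everywhere. Apply \eqref{D} with $\eta=f$, $\bb=0$ and a time-independent cut-off between $B(y,r)$ and $B(y,2r)$. Using $|zf'|\le1$ and \eqref{cluster}, we get for $t_1\le t\le t_1+r$
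\[
\int_{B(y,r)}f(u(t))\,dx\le\int_{B(y,2r)}f(u(t_1))\,dx+Cr^d\le C(1+\sigma N)r^d .
\]
Set $\tau=t_1+r$. Lemma \ref{moser} on $Q_r(\tau,y)$ yields
\[
f(u(\tau))\le C_*(1+\sigma N)\qquad\text{a.e.\ in }B(y,r/2),
\]
where $C_*\ge1$ depends neither on $\sigma$ nor on $N$. Now fix $\sigma\le1/(4C_*)$ and $N=4C_*$. Then $f(u(\tau))\le N/2$, whence $u(\tau)\ge\lambda(e^{-N/2}-e^{-N})$ a.e.\ in $B(y,r/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Constants may now depend on $\epsilon$ and $T$ as well.

\emph{Point 1.} Let $S=\esssup_{B(x_0,R_1)}u(t)$, which we assume positive, and let $\rho=\min\{\epsilon h/8,1\}$. A finite covering provides $x_1\in B(x_0,R_1)$ with $\esssup_{Q_\rho(t,x_1)}u\ge S$. For $j\ge0$ put
\[
\rho_j=(2-2^{-j})\rho,\qquad m_j=\esssup_{Q_{\rho_j}(t,x_1)}u .
\]
As $u$ is bounded, the sequence $2^{-jd}m_j$ attains its maximum at some $j$. For that index,
\[
m_j\ge2^{jd}S,\qquad m_{j+1}\le2^dm_j .
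\]
Let $\rho'=\rho_{j+1}-\rho_j=2^{-j-1}\rho$. Cover $Q_{\rho_j}(t,x_1)$ by finitely many cylinders $Q_{\rho'/4}(t',x')$ with $(t',x')\in Q_{\rho_j}(t,x_1)$. The essential supremum of $u$ on one of them is at least $m_j$, while $Q_{\rho'}(t',x')\subset Q_{\rho_{j+1}}(t,x_1)$. Lemma \ref{seed} then gives $\tau$ and $y$ with $|\tau-t|<2\rho$ and $\|y-x_1\|<2\rho$, such that
\[
u(\tau)\ge\alpha:=cm_j\quad\text{a.e.\ in }B(y,r),\qquad r:=\sigma_0\rho' .
\]
Note that $\alpha r^d\ge c\rho^dS$, with $c$ independent of $j$.

Apply Proposition \ref{lower} with $\ell=0$, from time $\tau$ to time $t+h$. The final radius $R=r+t+h-\tau$ satisfies $h-2\rho\le R\le2h$. For $x\in B(x_0,R_2)$ we have
\[
\frac{\|x-y\|}{R}\le\frac{(1-\epsilon)h+2\rho}{h-2\rho}\le\frac{1-3\epsilon/4}{1-\epsilon/4}\le1-\frac\epsilon2 .
\]
Hence, for a.e.\ such $x$,
\[
u(t+h,x)\ge cS\left(\frac\rho h\right)^d\exp\Big\{-2T\max_{\|v\|\le1-\epsilon/2}k(v)\Big\}.
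\]
This proves the claim, since $\rho/h\ge\min\{\epsilon/8,1/T\}$.

\emph{Point 2.} Fix $x_0\in\R^d$ and let $\rho=\min\{\epsilon t/2,1\}\ge ct$. By Lemmas \ref{moser} and \ref{mass}, for a.e.\ $x\in B(x_0,\rho/2)$,
\[
u(t,x)\le\frac{C}{\rho^{d+1}}\iint_{Q_\rho(t,x_0)}u\le\frac{C}{\rho^d}\int_{B(x_0,t+\rho)}u_0\le\frac{C}{t^d}\int_{B(x,(1+\epsilon)t)}u_0 .
\]
For the lower bound take $t_1=R_2=\epsilon t/8$, $R_1=(1-3\epsilon/4)t$ and $h=t-t_1$. The first point applies at time $t_1$, with $\epsilon/8$ in place of $\epsilon$. Together with Lemma \ref{mass} it gives, for a.e.\ $x\in B(x_0,R_2)$,
\[
\int_{B(x,(1-\epsilon)t)}u_0\le\int_{B(x_0,R_1)}u(t_1)\le Ct^d\esssup_{B(x_0,R_1)}u(t_1)\le Ct^du(t,x).
\]
Countably many choices of $x_0$ prove \eqref{two}.

\emph{Point 3.} Let $x_0\in\supp u_0\oplus B(0,t)$. If $\epsilon$ is small, the balls $B(x,(1-\epsilon)t)$ with $x$ close to $x_0$ all contain a fixed neighborhood of some point of $\supp u_0$. By \eqref{two}, $u(t)$ is bounded away from zero near $x_0$. Taking closures gives $\supp u_0\oplus\overline{B(0,t)}\subset\supp u(t)$. The reverse inclusion is in Lemma \ref{mass}. \qed

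\section{Persistence and loss of discontinuous interfaces}
\label{sec:front}

This section proves Theorem \ref{T2}, so we assume that $\|\cdot\|=|\cdot|$. The upper bounds involve the one-dimensional cost
\[
\kappa(g):=\sup_{\lambda\in\R}\{\lambda g-\Phi(\lambda\nu)\}.
\]

\begin{Lemma}
\label{kappa}
The function $\kappa$ is finite, continuous and non-decreasing on $[0,1)$, with $\kappa(0)=0$. As $g\nearrow1$ it tends to $\kappa(1)=k(\nu)$, and \eqref{crit} holds.
\end{Lemma}

\begin{proof}
The function $g\mapsto\min\{k(v):v\cdot\nu=g\}$ is convex and lower semicontinuous, since $k$ has both properties and a bounded domain. Its conjugate is $\lambda\mapsto\Phi(\lambda\nu)$, so it equals $\kappa$. The only point of the closed unit ball with $v\cdot\nu=1$ is $\nu$. Hence
\[
k(\nu)=\kappa(1)=\sup_{\lambda\ge0}\int_0^\lambda\big(1-\psi(\sigma\nu)\cdot\nu\big)\,d\sigma,
\]
and the integrand is non-negative. The other claims hold because $\kappa$ is even, convex, lower semicontinuous and finite on $(-1,1)$.
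\end{proof}

\subsection{Fronts with finite cost}

\begin{proof}[Proof of point 1 in Theorem \ref{T2}]
Use Proposition \ref{lower} with $y=x_0-r\nu$. The ball in \eqref{low} is $B(x_t-\rho\nu,\rho)$. For $x\in\mathcal C_a$, the argument of $k$ is $\zeta=\nu-h\omega$, where $h=|x-x_t|/\rho$, $|\omega|=1$ and $\omega\cdot\nu>a$. If $h\le a$, then
\[
\zeta=\Big(1-\frac ha\Big)\nu+\frac ha(\nu-a\omega),\qquad |\nu-a\omega|^2\le1-a^2 .
\]
By convexity, $k(\zeta)\le k(\nu)+C_ah$. Therefore, for every $\rho\in[r,r+t]$,
\[
J^-(t)\ge\alpha\left(\frac r\rho\right)^d\exp\left\{-\rho\,k(\nu)-(r+t-\rho)\Big(H^*(\nu)+\frac d\rho\Big)\right\}.
\]
The choice $\rho=r+t$ gives the first claim. For $t\ge1$, the choice $\rho=r+\sqrt t$ gives
\[
\log J^-(t)\ge-tH^*(\nu)-C\sqrt t .
\]

Next fix $p\in\R^d$. Take $V=C_p-p\cdot x+\tau H(p)$ and $\bb=-\psi(p)$, with $C_p$ so large that $V(0)\ge0$ on $\supp u_0$. Proposition \ref{upper} applies and gives
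\[
\limsup_{t\to\infty}\frac{\log J^+(t)}{t}\le H(p)-p\cdot\nu .
\]
The infimum of the right hand side over $p$ is $-H^*(\nu)$. Since $J^-\le J^+$, the proof is complete.
\end{proof}

\subsection{Fronts with infinite cost}

Assume (E). In its first case set $\xi=\tau-(x-x_0)\cdot\nu$, and in the second set $\xi=\tau-R+|x-x_0-R\nu|$. This is the depth behind the front at time $\tau$. It vanishes at $x_\tau$ and is $1$-Lipschitz in $x$. By Lemma \ref{mass}, $\xi\ge0$ on the support of $u$. Fix $0<t<R$. Let $A_0=0$ in the first case and $A_0=(d-1)/(R-t)$ in the second.

\begin{Lemma}
\label{barrier}
Let $A>A_0$ and $0<\delta<1/A$ satisfy
\begin{equation}
\label{depth}
\kappa(1-A\delta)\ge A^2t .
\end{equation}
Set $g=(1-A(\xi^++\delta))^+$. Then, for a.e.\ $x$,
\begin{equation}
\label{up}
u(t,x)\le M\exp\left\{-(A-A_0)t+\frac{\kappa(1-A\delta)-\kappa(g(t,x))}{A}\right\}.
\end{equation}
\end{Lemma}

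\begin{proof}
We apply Proposition \ref{upper} to
\[
V=-(A-A_0)\tau+\frac{\kappa(1-A\delta)-\kappa(g)}{A}.
\]
This function is Lipschitz, since $0\le g\le1-A\delta$, and $V(0)\ge0$. Let $\lambda(g)$ be the right derivative of $\kappa$ for $g>0$, and let $\lambda(0)=0$. Then $\lambda(g)\in\partial\kappa(g)$, that is, $\psi(\lambda(g)\nu)\cdot\nu=g$. Put
\[
e=-\nabla\xi,\qquad \bb=-\psi(\lambda(g)e).
\]
As $\lambda(g)$ is bounded, so is $k(\bb)$.

In the first case of (E), $e=\nu$, the field $\bb$ depends on $x$ only through $x\cdot\nu$, and $\bb\cdot\nu=-g$. In the second case $\bb=-ge$, because $\Phi$ is radial. In that case we also have $|x-x_0-R\nu|\ge R-t$ wherever $\xi\ge0$ and $\tau\le t$, so $-\dv e\le A_0$ there. In both cases
\[
\dv\bb=-e\cdot\nabla g-g\dv e,
\]
which is bounded near the support of $u$.

Where $\xi>0$ and $g>0$ we have $\nabla g=Ae$ and $g_\tau=-A$. So, almost everywhere in that region, $\nabla V=-\lambda(g)e$ and $\bb=\psi(\nabla V)$. Moreover
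\[
V_\tau=-(A-A_0)+\lambda(g),\qquad \dv\bb\le-A+A_0,\qquad \bb\cdot\nabla V=g\lambda(g)\le\lambda(g).
\]
Thus the first alternative in \eqref{super} holds. Where $g=0$ we have $\nabla V=0$ and $\bb=0$ a.e., and $V\ge0$ by \eqref{depth}. This is the second alternative.
\end{proof}

\begin{proof}[Proof of point 2 in Theorem \ref{T2}]
Let $A>A_0$. Since $k(\nu)=\infty$, Lemma \ref{kappa} provides $\delta$ satisfying \eqref{depth}. As $x\to x_t$ we have $g(t,x)\to1-A\delta$, where $\kappa$ is continuous. Hence \eqref{up} gives $J^+(t)\le Me^{-(A-A_0)t}$. As $A$ is arbitrary, $J^+(t)=0$.
\end{proof}

\subsection{The borderline case}

\begin{proof}[Proof of point 3 in Theorem \ref{T2}]
Integrating \eqref{border} gives $\Phi(p)=|p|-\log(1+|p|)+O(1)$. Consequently $k(v)=\kappa(|v|)$, with
\begin{equation}
\label{klog}
\kappa(g)=\log\frac1{1-g}+O(1)\qquad\text{on }[0,1).
\end{equation}
Also $H^*(\nu)\le\sup_p|p|(1-|\psi(p)|)<\infty$. It suffices to prove the bounds on each shell $\delta/2<|x-x_t|\le\delta$, with $\delta=2^{-j}$ small and constants independent of $j$. Let $\Lambda=\log(1/\delta)$, so that $\log(1/|x-x_t|)=\Lambda+O(1)$ on the shell.

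For the upper bound take $A=((\Lambda-\log\Lambda)/t)^{1/2}$. If $\Lambda$ is large, then $A>A_0$, $2A\delta<1$, and
\[
\kappa(1-A\delta)\ge\Lambda-\log A-C\ge\Lambda-\log\Lambda=A^2t .
\]
So Lemma \ref{barrier} applies. On the shell $g\ge1-2A\delta$, and \eqref{klog} shows that $\kappa(1-A\delta)-\kappa(g)\le C$. Therefore $u(t,x)\le Ce^{-At}\le Ce^{-\sqrt{t\Lambda}}$.

For the lower bound take $\rho=(dt/\Lambda)^{1/2}$, which is less than $\min\{r,1\}$ for large $\Lambda$. By (I), $u_0\ge\alpha$ in $B(x_0-\rho\nu,\rho)$. Apply Proposition \ref{lower} to this ball, keeping its radius fixed, so that $\ell=t$. For $x\in\mathcal C_a$ in the shell, write the argument of $k$ as $\zeta=\nu-h\omega$, as before. Here $\delta/2\le h\le\delta/\rho\le a$ for small $\delta$. Then $|\zeta|^2\le1-ah$, so $1-|\zeta|\ge a\delta/4$ and $k(\zeta)\le\Lambda+C$. We arrive at
\[
u(t,x)\ge c\exp\left\{-\rho\Lambda-\frac{dt}{\rho}\right\}=c\,e^{-2\sqrt{dt\Lambda}} .\qedhere
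\]
\end{proof}

\end{document}
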